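\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}[lem]{Problem}
\newtheorem{prop}[lem]{Proposition}

\def\a{\alpha}\def\G{\Gamma}\def\D{\Delta}\def\la{\lambda}\def\f{\varphi}
\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}\def\VC{\mathcal{VC}}
\def\Aut{\mathrm{Aut}}\def\Cay{\mathrm{Cay}}\def\H{\mathrm{H}}
\def\B{\mathrm{B}}\def\PSL{\mathrm{PSL}}\def\He{\mathrm{He}}
\newcommand{\sg}[1]{\langle #1 \rangle}

\begin{document}
\title{On groups all of whose vertex-transitive Haar graphs are Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Haar graph of a finite group $H$ is a bipartite graph on which $H$ acts by automorphisms, regularly on each part. The groups all of whose Haar graphs are Cayley graphs have been classified, but the graphs used to exclude the other groups are not vertex-transitive. Feng, Kov\'acs, Wang and Yang asked for which non-abelian groups all \emph{vertex-transitive} Haar graphs are Cayley graphs. We prove that such a group is solvable, has $p$-rank at most $17$ for every prime $p$, and has a metabelian subgroup of absolutely bounded index. If its order is odd, then it is supersolvable and metabelian. We also answer the question for almost all orders, where no such group exists, and for odd orders $p^3$, where there is exactly one if $p\equiv 3\pmod 4$ and none otherwise.
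\end{abstract}

\section{Introduction}

Let $H$ be a finite group and $S\subseteq H$. The \emph{Haar graph} $\H(H,S)$ has as its vertices the elements of two copies $H_0=\{h_0:h\in H\}$ and $H_1=\{h_1:h\in H\}$ of $H$, called its \emph{sides}, and its edges are the sets $\{h_0,(sh)_1\}$ with $h\in H$ and $s\in S$. A graph is a \emph{Cayley graph} if some group of its automorphisms is regular on the vertices.

The Haar graphs of an abelian group are Cayley graphs, and Est\'elyi and Pisanski~\cite{EP} asked which other groups have this property. Feng, Kov\'acs and Yang~\cite{FKY} determined the inner abelian ones and showed that all of them are solvable. Feng, Kov\'acs, Wang and Yang~\cite{FKWY} then showed that the complete list is $D_6$, $D_8$, $D_{10}$, $Q_8$, $Q_8\times\Z_2$. These proofs work by constructing Haar graphs that are not vertex-transitive. Such graphs are now known to be typical. Morris and Spiga~\cite{MS} showed that all but finitely many non-abelian groups are the full automorphism group of one of their Haar graphs, and by Gan, Spiga and Xia~\cite{GSX} almost any Haar graph will do.

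Much less is known when vertex-transitivity is assumed. The existence of a vertex-transitive non-Cayley Haar graph was posed as a problem in~\cite{EP}, and Conder, Est\'elyi and Pisanski~\cite{CEP} settled it with an infinite family of cubic graphs. This led to the following problem.

\begin{prob}[\cite{FKWY}]\label{P}
For which finite non-abelian groups $H$ is every vertex-transitive Haar graph of $H$ a Cayley graph?
\end{prob}

As far as we know, the examples in the literature concern special families of groups, and no general restriction on $H$ has been obtained from them. Our main theorem gives such restrictions.

\begin{thm}\label{1}
Let $H$ be a finite non-abelian group all of whose vertex-transitive Haar graphs are Cayley graphs. Then the following hold.
\begin{enumerate}[(i)]
\item $H$ is solvable.
\item $H$ has no elementary abelian subgroup of rank $18$.
\item If $|H|$ is odd, then $H=C\rtimes K$, where $C$ is a cyclic Hall subgroup and $K$ is a nilpotent group in which any two subgroups permute. In this case $H$ is supersolvable and metabelian, it has no elementary abelian subgroup of rank $4$, and every prime divisor of $|H'|$ is congruent to $3$ modulo $4$.
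\item $H$ has a metabelian subgroup of index at most $c$, where $c$ is an absolute constant.
\end{enumerate}
\end{thm}

Part (i) strengthens the theorem of~\cite{FKY} on non-solvable groups: the non-Cayley Haar graph can always be chosen vertex-transitive. We have not optimized the constants in (ii) and (iv).

The conditions in Theorem~\ref{1} are not sufficient, and we do not obtain a complete list for Problem~\ref{P}. We do solve it for almost all orders and for odd prime cubes.

\begin{thm}\label{2}
For all $n$ in a set of natural density $1$, a group of order $n$ has a vertex-transitive non-Cayley Haar graph if and only if it is non-abelian.
\end{thm}

\begin{thm}\label{3}
Let $H$ be a non-abelian group of order $p^3$, where $p$ is an odd prime. Then all vertex-transitive Haar graphs of $H$ are Cayley graphs if and only if $H$ has exponent $p^2$ and $p\equiv3\pmod4$.
\end{thm}

Thus infinitely many groups occur in Problem~\ref{P}, and every prime allowed by Theorem~\ref{1}(iii) divides $|H'|$ for one of them. For the negative case of exponent $p^2$, compare the tetravalent half-arc-transitive graphs of Conder, Zhou, Feng and Zhang~\cite{CZFZ}.

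As in~\cite{FKY}, we pass to subgroups and lift graphs from quotient groups. The difficulty is that the lexicographical product used there may turn a vertex-transitive non-Cayley graph into a Cayley graph. We therefore construct graphs with an invariant perfect matching, no edge of which is reversed by an involution. This is a local version of the familiar property of being self-dual but not self-polar~\cite{BCHP}, and it lifts from arbitrary sections (Lemma~\ref{L-section}).

Section~2 fixes notation and quotes some results. Section~3 contains the reduction lemmas and Section~4 the constructions. Theorem~\ref{1} is proved in Section~5, and Theorems~\ref{2} and~\ref{3} in Section~6. No computer calculation is needed.

\section{Preliminaries}

Groups and graphs are finite. A \emph{section} of a group is a quotient of a subgroup. Standard facts on coprime action and solvable groups are taken from~\cite{G}. For an odd prime $p$, let $\He_p$ be the non-abelian group of order $p^3$ and exponent $p$. Two distinct vertices on the same side of a Haar graph are \emph{twins} if they have the same neighbors.

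The maps $R(g):h_\varepsilon\mapsto(hg)_\varepsilon$ form a group $R(H)$ of automorphisms of $\H(H,S)$. Its normalizer has the following form.

\begin{prop}[\cite{ZF}]\label{ZF}
If $\H(H,S)$ is connected, then every automorphism which fixes $1_0$ and normalizes $R(H)$ is given by $h_0\mapsto\beta(h)_0$, $h_1\mapsto(y\beta(h))_1$, where $\beta\in\Aut(H)$, $y\in H$ and $y\beta(S)=S$.
\end{prop}

A non-abelian group is \emph{inner abelian} if its proper subgroups are abelian. The next statement is read off from the classification of these groups.

\begin{prop}[\cite{MM,R}]\label{inner}
The center of an inner abelian group has rank at most $3$. For odd $p$, an inner abelian $p$-group either maps onto $\He_p$, or is $\Z_{p^m}\rtimes\Z_{p^n}$ with an action of order $p$.
\end{prop}

\begin{prop}\label{Iw}
Let $p$ be odd and let $P$ be a $p$-group with no section $\He_p$. Then any two subgroups of $P$ permute, and $P=V\sg b$, where $V$ is an abelian normal subgroup on which $b$ acts as a power map. Moreover, $P$ has an elementary abelian subgroup of order $|P/\Phi(P)|$.
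\end{prop}

The first assertion is Iwasawa's theorem; see \cite[Section~2.3]{S}. It implies that the elements of order $p$ commute. The second assertion then follows from Laffey's inequality $|P/\Phi(P)|\le|\Omega_1(P)|$, valid for odd $p$~\cite{L}.

Digraphs may have loops. The Cayley digraph $\Cay(H,S)$ has the arcs $h\to sh$ for $h\in H$ and $s\in S$. For a digraph $\D$, let $\B(\D)$ be the bipartite graph with two vertices $x_0,x_1$ for each vertex $x$ of $\D$ and an edge $\{x_0,y_1\}$ for each arc $x\to y$. Thus $\B(\Cay(H,S))=\H(H,S)$.

If $b$ is an automorphism of order $q$ of an abelian group $V$, then $V\rtimes\sg b$ acts regularly on $V\times\Z_q$ by the maps $(v,k)\mapsto(b^jv+w,k+j)$. We will describe Cayley digraphs of this group as invariant digraphs on $V\times\Z_q$, and call the sets $V\times\{k\}$ \emph{levels}.

\section{Properties of vertex-transitive Haar graphs}

Let $\VC$ be the class of finite groups all of whose vertex-transitive Haar graphs are Cayley graphs. The first two lemmas adapt \cite[Lemmas~3.1 and~3.2]{FKY}.

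\begin{lem}\label{L-sub}
Every subgroup of a group in $\VC$ is in $\VC$.
\end{lem}

\begin{proof}
Let $K\le H\in\VC$ and let $\H(K,S)$ be vertex-transitive. Then $\H(H,S)$ is a disjoint union of copies of it, so it is vertex-transitive and has a regular group of automorphisms. The stabilizer of a component in this group is regular on that component. Hence $\H(K,S)$ is a disjoint union of copies of a Cayley graph, and so is a Cayley graph.
\end{proof}

\begin{lem}\label{L-quot}
Let $Y\unlhd X\in\VC$, and let $\G$ be a connected vertex-transitive Haar graph of $X/Y$ without twins. Then $\Aut(\G)$ has a transitive subgroup whose order divides $2|X|$.
\end{lem}

\begin{proof}
Replacing every vertex of $\G$ by $|Y|$ vertices with the same neighbors gives a vertex-transitive Haar graph of $X$. A regular group of its automorphisms permutes the classes of twins, and induces the required group.
\end{proof}

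A \emph{reversal} of a digraph $\D$ is a permutation $\f$ of its vertices such that $x\to y$ if and only if $\f(y)\to\f(x)$. It induces the automorphism $x_\varepsilon\mapsto\f(x)_{1-\varepsilon}$ of $\B(\D)$. For example, any $\a\in\Aut(H)$ with $\a(S)=S^{-1}$ is a reversal of $\Cay(H,S)$. A \emph{flip} is a reversal $\f$ that fixes a vertex and satisfies $\f^2=1$. In a Cayley digraph we may conjugate a flip so that it fixes any prescribed vertex. We always take this vertex to be the identity, or the origin of the coordinates in use.

We call $\D$ \emph{paired} if $\B(\D)$ is connected and each of its automorphisms permutes the pairs $\{x_0,x_1\}$. Every automorphism of $\B(\D)$ is then induced by an automorphism or a reversal of $\D$, and $\B(\D)$ has no twins. A group is \emph{twisted} if it has a paired Cayley digraph which has a reversal but no flip.

\begin{lem}\label{L-section}
A group with a twisted section is not in $\VC$.
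\end{lem}

\begin{proof}
Let $K$ be twisted, with Cayley digraph $\D$. Then $\B(\D)$ is vertex-transitive. In a regular group of automorphisms, the element taking $1_0$ to $1_1$ would interchange these two vertices. Its square would be trivial, so it would be induced by a flip. Thus $K\notin\VC$. By Lemma~\ref{L-sub}, it remains to show that $X$ is twisted whenever $X/Y=K$ and $Y\ne1$.

Write $\bar u=Yu$, and define a Cayley digraph $\tilde\D$ of $X$ as follows. If $\bar u\ne\bar v$ or $u=v$, let $u\to v$ exactly when $\bar u\to\bar v$. If $u,v$ are distinct elements of one coset, let $u\to v$ exactly when $\D$ has no loops. Every permutation of $X$ that induces a reversal of $\D$ on the cosets is a reversal of $\tilde\D$. Since $K\neq 1$ and $\B(\D)$ is connected, $\G=\B(\tilde\D)$ is connected.

Complementation, including the loops, commutes with this construction. It affects neither the reversals, nor the twins, nor the automorphisms that preserve the partition into sides. So for the rest of the proof we may assume that $\D$ has loops.

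Suppose that the neighborhoods $\G(u_0)$ and $\G(v_0)$ have a symmetric difference of size $2$. This happens, for example, when $u\ne v$ and $\bar u=\bar v$. We claim that
$$\G(u_0)\setminus\G(v_0)=\{u_1\}.$$
This is clear if $\bar u=\bar v$. Otherwise, each of the cosets $\bar u,\bar v$ contributes a vertex to the symmetric difference. So the out-neighborhoods of $\bar u$ and $\bar v$ in $\D$ agree outside $\{\bar u,\bar v\}$. They are distinct sets of equal size, containing $\bar u$ and $\bar v$ respectively. Hence $\bar v\not\to\bar u$, and the claim follows. The same holds with the sides interchanged, so $\tilde\D$ is paired.

Finally, delete all loops, and let $\D^*$ be obtained from $\D$ by identifying vertices that have the same in-neighbors and the same out-neighbors. The same operation applied to $\tilde\D$ also gives $\D^*$. A flip of $\tilde\D$ would therefore induce a flip of $\D^*$. The identified classes in $\D$ have equal size, so this flip would lift to a flip of $\D$.
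\end{proof}

\begin{lem}\label{L-block}
Let $A\subseteq Z\le H$ and $T\subseteq H\setminus Z$, with $H=\sg{Z,T}$. Suppose that every left or right coset of $Z$ contains at most $t$ elements of $T$, and that
$$|Z|-2|A|>2t+|T|.$$
Put $S=(Z\setminus A)\cup T$. Then $\H(H,S)$ is connected, and its automorphisms permute the sets $(Zh)_0\cup(Zh)_1$. If $A=\{1\}$, then $\Cay(H,S)$ is paired.
\end{lem}

\begin{proof}
The vertices $1_0$ and $g_0$ have $|S\cap Sg|$ common neighbors. This number is at least $|Z|-2|A|$ if $g\in Z$, and at most $2t+|T|$ otherwise. The same holds on the other side, so the sets $(Zh)_\varepsilon$ are permuted. Among them, $(Zh)_1$ is the only one in which $h_0$ has more than $t$ neighbors. Each set $(Zh)_0\cup(Zh)_1$ induces a connected graph, so the whole graph is connected. If $A=\{1\}$, then $h_1$ is the only non-neighbor of $h_0$ in $(Zh)_1$.
\end{proof}

\section{Constructions of non-Cayley Haar graphs}

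We begin with groups that have a large abelian section.

\begin{lem}\label{L-core}
Let $M$ be a group. For $l=1,2$, let $R_l$ be a finite commutative ring, $\tau_l$ a unit of order $4$, and $\chi_l:M\to R_l^*$ a homomorphism with $-\tau_l\notin\chi_l(M)$. Let $Z\unlhd M$ lie in both kernels, with $|Z|>50$. Form $H=(R_1\times R_2)\rtimes M$ by means of the $\chi_l$. For $m,m'\in M$ put
$$\a(x,y,n)=(\tau_1x,\tau_2y,n),\qquad u=(1,0,m),\qquad w=(0,1,m').$$
Let $K$ be generated by $Z$ and the $\sg\a$-orbits of $u$ and $w$. Then there is a set $S\subseteq K$ with $|S|=|Z|+39$ and $\a(S)=S^{-1}$ such that $\Cay(K,S)$ is paired. If this digraph has a flip $\f$, then $[m,m']\in Z$ and $\f(u)\in Zu^{-1}\cup Z\a^2(u)^{-1}$.

In particular, if $M/Z$ is non-abelian, then $H$ has a twisted subgroup.
\end{lem}

\begin{proof}
For $g\in H/Z$ and $j\in\Z_4$, let $g^{(j)}=\a^j(g)$ if $j$ is odd, and $g^{(j)}=\a^j(g)^{-1}$ if $j$ is even. The $R_l$-coordinate of $g^{(j)}$ is that of $g$ multiplied by
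$$\mu_l(g,j)=\begin{cases}\tau_l^j& \text{if $j$ is odd},\\ -\tau_l^j\chi_l(g)^{-1}&\text{if $j$ is even}.\end{cases}$$
By hypothesis, $\mu_l(g,j)\in-\sg{\tau_l^2}\chi_l(M)$ exactly when $j$ is even.

Let $C_1,\dots,C_4$ be the orbits in $H/Z$ of the cosets of $u$, $w$, $wu^{-1}$ and $\a(w)u^{-1}$ under the map $g\mapsto\a(g)^{-1}$. Comparing coordinates shows that these are four different orbits of length $4$. Choose $r$ elements of $H$ in the $r$th of these cosets, for $1\le r\le4$, and let $T$ be the union of their orbits under the same map. Then $|T|=40$, and each coset in $C_r$ contains exactly $r$ elements of $T$. Put $S=(Z\setminus\{1\})\cup T$. By Lemma~\ref{L-block}, $\Cay(K,S)$ is paired.

Let $\f$ be a flip. It acts on $K/Z$, where we now work. Counting arcs between cosets shows that if $d=g'g^{-1}$ lies in some $C_r\cup C_r^{-1}$, then $\f(g')\f(g)^{-1}=d^{(c)}$ for some $c$. In particular, each of the eight elements $g=\a^k(u),\a^k(w)$ has a unique \emph{type} $j$ with $\f(g)=g^{(j)}$.

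Take $g=\a^k(u)$ and $g'\in\{\a^k(w),\a^{k+1}(w)\}$, of types $a$ and $b$, and put $d=g'g^{-1}$. Then $g'^{(b)}=d^{(c)}g^{(a)}$ for some $c$. The second coordinates give $\mu_2(g',b)=\mu_2(d,c)$. The first coordinates give
$$\mu_1(g,a)=\mu_1(d,c)\quad(c\text{ odd}),\qquad \mu_1(g,a)=\chi_1(d)^2\mu_1(d,c)\quad(c\text{ even}).$$
So either $a,b,c$ are all even, or they are odd and equal. The pairs $(g,g')$ link the eight elements in a cycle. If one type were odd, all eight would be equal, and $\f^2(u)=\a^2(u)\ne u$. Hence all types are even. For $(g,g')=(u,w)$, the $M/Z$-coordinates now give $m'^{-1}=(m'm^{-1})^{-1}m^{-1}$. Thus $m$ and $m'$ commute modulo $Z$.
\end{proof}

The reversal in the next lemma need not come from an automorphism of the group.

\begin{lem}\label{L-link}
Let $X=\sg{V,b}$, where $V=V_1\oplus V_2$ is an abelian normal subgroup. Let $f:V\to\F_p$ be a homomorphism such that $f$ and $g:v\mapsto f(bvb^{-1})$ are linearly independent and vanish on $V_2$. Suppose that $S_1\subseteq V_1$ and $\a\in\Aut(V_1)$ satisfy the following conditions:
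\begin{enumerate}[(i)]
\item $\Cay(V_1,S_1)$ is paired, and $2|S_1|<|V|/p$;
\item $\a(S_1)=-S_1$, and $f\a=g$ and $g\a=f$ on $V_1$;
\item no flip of $\Cay(V_1,S_1)$ fixing $0$ maps $V_1\cap\ker g$ onto $V_1\cap\ker f$.
\end{enumerate}
Then $X$ is twisted.
\end{lem}

\begin{proof}
Let $q=|X:V|$ and $\D=\Cay(X,S_1\cup(\ker f)b)$. Write $vb^k$ as $(v,k)$ for $0\le k<q$. The arcs are
$$(v,k)\to(v+s,k)\ \text{ for } s\in S_1,\qquad (v,k)\to(v',k+1)\ \text{ for } f(v')=g(v),$$
except that the last equation contains an additive constant for the arcs from level $q-1$ to level $0$. We remove this constant by translating the coordinates on level $0$ by an element of $\ker g$. Extend $\a$ trivially to $V_2$. Then $(v,k)\mapsto(\a v,-k)$ is a reversal.

The graph $\B(\D)$ is connected because $V=V_1+\ker f$. Two vertices on side $0$ have at least $|V|/p$ common neighbors if they have the same pair $(k,g(v))$, and at most $2|S_1|$ otherwise. The same holds on side $1$ for the pairs $(k,f(v))$. So automorphisms permute the classes defined by these pairs. The edges of the second kind are those joining a vertex to a class that lies entirely in its neighborhood, so they are preserved. The other edges form disjoint copies of $\H(V_1,S_1)$. Hence $\D$ is paired. A flip would restrict to a flip on $V_1\times\{0\}$ that contradicts~(iii).
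\end{proof}

\begin{cor}\label{C-link}
Let $X=\sg{V,b}$ with $V$ abelian and normal. Then $X$ is twisted in each of the following cases.
\begin{enumerate}[(i)]
\item $V$ is elementary abelian of rank at least $14$, and $b$ does not act on it as a scalar.
\item $64V=0$, and there is a homomorphism $F:V\to\Z_{64}$ such that $v\mapsto(F(v),F(bvb^{-1}))$ maps $V$ onto $\Z_{64}^2$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Choose $f$ so that $f$ and $g$ are independent, and let $R=\F_p[\tau]/(\tau^4-1)$. We may identify $V$ with $R\times R\times Z$, where $|Z|\ge64$, so that $f$ and $g$ are the sums of the coefficients of the even and of the odd powers of $\tau$ in the first coordinate. Apply Lemma~\ref{L-core} with $M=Z$ and $\tau_l=\tau$, and call the resulting set $S_1$. Here $K=V$ and $2|S_1|<4|Z|<|V|/p$. A flip takes $u\in\ker g$ to an element on which $f$ has value $-1$. So Lemma~\ref{L-link} applies with $V_1=V$.

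(ii) Let $f$ be $F$ modulo $2$. The given surjection splits, so $V=V_1\oplus V_2$, where $V_2$ is its kernel. Identify $V_1$ with $\Z[i]/(64)$ so that $f$ and $g$ are the real and imaginary parts modulo $2$. Let $\a$ be multiplication by $i$, and put
$$Z=8V_1,\qquad S_1=(Z\setminus\{0\})\cup\{1,\,2+i,\,10+i\}\sg i.$$
Then $|S_1|=75$, and $\Cay(V_1,S_1)$ is paired by Lemma~\ref{L-block}. On $V_1/Z$, the differences $\pm1,\pm i$ define the Cartesian product of two $8$-cycles. Counting arcs between cosets, we see that a flip induces an automorphism of this graph which fixes $0$ and preserves $(2+i)\sg i$. This automorphism is a rotation with trivial square, so it is $\pm1$. Again Lemma~\ref{L-link} applies.
\end{proof}

We turn to groups with a small abelian normal subgroup of odd order.

\begin{lem}\label{L-zig}
Let $V$ be an abelian group of odd order with commuting automorphisms $\a$ and $b$, where $b$ has order $q\ge3$. Let $0\ne a\in V$ and $A\subseteq V$ satisfy $\a^2a=-a$, $\a A=-A$ and $|V|>2|A|+8$. Assume that $q$ is odd or $A=\{0\}$. Let $\D$ be the digraph on $V\times\Z_q$ with the arcs
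$$(v,k)\to(v',k)\ \text{ for } v'-v\notin b^kA,$$
$$(v,k)\to(v\pm b^ka,k+1),\qquad (v\pm b^k\a a,k+1)\to(v,k).$$
Let $U$ be generated by the set $D=\{\pm b^ka,\pm b^k\a a: k\in\Z_q\}$. Then $\D$ is paired and has the reversal $(v,k)\mapsto(\a v,k)$. Every flip has the form $(v,k)\mapsto(\psi(v),\eta k)$ with $\eta=\pm1$, where $\psi$ permutes the cosets of $U$, is additive on $U$, and satisfies $\psi(A)=-A$ and
\begin{equation}\label{Eq-psi}
\psi(b^ka)=\pm b^k\a a\ \text{ if }\eta=1,\qquad \psi(b^ka)=\pm b^{-k-1}a\ \text{ if }\eta=-1.
\end{equation}
\end{lem}

\begin{proof}
The reversal is checked directly. By Lemma~\ref{L-block}, an automorphism of $\B(\D)$ permutes the levels. Each level has two halves, one on each side, and on a half $B$ the automorphism induces a permutation $\psi_B$ of $V$.

If two halves $B,B'$ in different levels are joined, their edges are given by a difference $\pm d$ with $d\in D$. Let $\pm d'$ be the difference for their images. The walk $v,v+d,v+2d,\dots$, taken alternately in $B$ and $B'$, never backtracks. So its image has a constant step $\pm d'$. After the odd number $|V|$ of steps we obtain $\psi_{B'}(v)=\psi_B(v)$. If $q$ is odd, these edges connect all $2q$ halves. If $A=\{0\}$, the two halves of a level have the same permutation by Lemma~\ref{L-block}. In both cases all $\psi_B$ equal one permutation $\psi$, and $\D$ is paired.

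We have also shown that $\psi(v+d)-\psi(v)=\varepsilon_d(v)d'$, where $\varepsilon_d(v)=\varepsilon_d(v+d)=\pm1$. Hence $\psi$ permutes the cosets of $U$. If $c,d\in D$ and $c\ne\pm d$, then $c'\ne\pm d'$ by injectivity, and
$$(\varepsilon_d(v+c)-\varepsilon_d(v))d'=(\varepsilon_c(v+d)-\varepsilon_c(v))c'.$$
As $|V|$ is odd, both coefficients vanish. So $\varepsilon_d$ is constant on $U$, and $\psi$ is additive on $U$ if $\psi(0)=0$. A flip preserves the cycle of levels, which gives $\eta$. The remaining assertions follow from the definition of the arcs.
\end{proof}

\begin{lem}\label{L-three}
The following groups are twisted. In each case $\la$ acts by multiplication, and $i$ denotes a square root of $-1$.
\begin{enumerate}[(i)]
\item $\Z_N\rtimes\sg\la$, where $N$ is a power of a prime congruent to $1$ modulo $4$, and $\la^2\ne\pm1$.
\item $F\rtimes\sg\la$, where $F$ is a field of order $p^n\equiv1\pmod4$ with $n\ge2$, the element $\la$ has odd prime order $q$, and either $F=\F_p(\la)$, or $\la\in\F_p$ and $F=\F_p(i)$.
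\item $\F_p(i)\times(\Z_N\rtimes\sg\la)$, where $p$ and $N$ are odd and $\la\in\Z_N^*$ has odd prime order.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma~\ref{L-zig} and suppose that there is a flip.

(i) Here $N\ge13$. Take $b=\la$, $\a=i$, $a=1$ and $A=\{0\}$. Then $\psi$ is a multiplication. By Eq.~\eqref{Eq-psi}, $\eta=1$ gives $\psi^2=-1$, and $\eta=-1$ gives $\la^2=\pm1$. Both are impossible.

(ii) Here $|F|\ge25$. Take $b=\la$, $\a=i$, $a=1$ and $A=\mu\sg i$, with $\mu\neq 0$ to be chosen. Then $\psi$ is $\F_p$-linear. We claim that Eq.~\eqref{Eq-psi} and $\psi^2=1$ leave at most one candidate for $\psi$ up to sign, independently of $\mu$, and that this candidate is not $F$-linear.

If $\la\in\F_p$, then $\eta=-1$ would give $\la^2=\pm1$. So $\eta=1$, and $\psi(x+iy)=\pm(y+ix)$ for $x,y\in\F_p$.

Let $F=\F_p(\la)$, so that $n<q$. The $\F_p$-linear maps that have every power of $\la$ as an eigenvector are simultaneously diagonalizable. Multiplication by $\la$ permutes their common eigenspaces transitively. The number of these spaces divides $q$ and is at most $n$, so all such maps are scalars. Thus $\eta=1$ would give $\psi=\pm i$, which is impossible. For $\eta=-1$ it follows that $\psi$ is unique up to sign. It is not $F$-linear because $\la^2\ne\pm1$. This proves the claim.

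The four proper subspaces $\ker(\psi-i^j)$ intersect pairwise trivially. If they covered $F$, a non-trivial coset of the largest one would meet each of the other three in at most one point, giving $|F|\le9$. So we can choose $\mu$ with $\psi(\mu)\notin\mu\sg i$. This contradicts $\psi(A)=-A$.

(iii) Here $N\ge7$. Let $F=\F_p(i)$ and $V=F\times\Z_N$. Take $b=(1,\la)$, $\a=(i,1)$, $a=(1,0)$ and
$$A=\{(0,\pm1),\ (\pm1,2),\ (\pm i,-2),\ (\pm(1+i),3),\ (\pm(1-i),-3)\}.$$
Then $|A|=10$, $|V|\ge35$ and $U=F$. In level $k$, the non-arcs from one coset of $F$ to another form a perfect matching exactly when the cosets differ by $\pm\la^k$. Level $0$ now shows that $\psi(v,z)=(\psi_0(v),cz)$ with $c=\pm1$ and $\psi_0$ linear over $\F_p$. Level $1$ shows that $\eta=1$, so $\psi_0(1)=\pm i$. Since $\psi_0^2=1$, we get $F\ne\F_p$ and $\psi_0(1+i)=\pm(1+i)$. Now $\psi(1,2)\in-A$ forces $c=1$, whereas $\psi(1+i,3)\in-A$ forces $c=-1$.
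\end{proof}

\begin{lem}\label{L-net}
Let $b\in\mathrm{GL}(2,p)$ be a non-scalar diagonal matrix of odd prime order $q$. Then $\F_p^2\rtimes\sg b$ is twisted.
\end{lem}

\begin{proof}
Here $p\ge7$, and $b$ multiplies the slopes of lines by an element $\la$ of order $q$. Put $\tau=\la+\la^{-1}$. Choose a non-square $c\in\F_p$ with $c\ne-1$ and $(c+1)^2\ne2c\tau$. For $p\ge11$ this is possible because at most three values are excluded. For $p=7$ we have $\tau=-1$ and take $c=3$.

Let $\Lambda_k=\{\la^k,c\la^k\}$. Define $\D$ on $\F_p^2\times\Z_q$ by the arcs $(v,k)\to(v,k+1)$, together with the arcs $(v,k)\to(v',k)$ for which $v'-v$ lies on a line through $0$ with slope in $\Lambda_k$. The graph $\B(\D)$ is connected, and $((x,y),k)\mapsto((y,cx),-k)$ is a reversal.

The edges between different levels are precisely those lying on no $4$-cycle. Within level $k$, two vertices $v_0\neq w_0$ have $p$ common neighbors if $v-w$ has its slope in $\Lambda_k$, and two otherwise. Moreover, $v_1$ is the only neighbor of $v_0$ in this level that is adjacent to all $w_0$ of the first kind. So $\D$ is paired.

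A flip has the form $(v,k)\mapsto(\psi(v),-k)$. The maximal cliques in level $k$ are the lines with slopes in $\Lambda_k$, so $\psi$ maps these two parallel classes to those of $\Lambda_{-k}$. A permutation of $\F_p^2$ that fixes $0$ and maps three parallel classes to parallel classes is linear. Thus $\psi$ induces a M\"obius transformation $\bar\psi$ of the slopes with $\bar\psi(\Lambda_k)=\Lambda_{-k}$. It has a fixed point because $\psi^2=1$.

If $\bar\psi(\la)=c\la^{-1}$, then $\bar\psi$ agrees with $t\mapsto c/t$ at four points. But the latter map has no fixed point. So $\bar\psi$ interchanges $\la$ with $\la^{-1}$, and $c\la$ with $c\la^{-1}$. These two pairs determine the involution $t\leftrightarrow t'$, whose equation is
$$\tau tt'-(c+1)(t+t')+c\tau=0.$$
As $\bar\psi(1)\in\{1,c\}$, we get $(c+1)(\tau-2)=0$ or $(c+1)^2=2c\tau$, a contradiction.
\end{proof}

The next two lemmas deal with simple groups.

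\begin{lem}\label{L-psl}
The group $\PSL(2,p)$ is twisted for every prime $p\ge19$.
\end{lem}

\begin{proof}
Let $[\,,]$ be the determinant form on $\F_p^2$, and let $u(v;s)$ be the transvection $w\mapsto w+s[w,v]v$. Let $\a$ be conjugation by the linear map $(x,y)\mapsto(x-y,x+y)$. Let $X$ consist of the eight elements
$$\begin{array}{ll}
x_0=u((1,0);1),& y_0=u((2,1);1),\\
x_1=u((1,1);-\frac12),& y_1=u((1,3);-\frac12),\\
x_2=u((0,1);1),& y_2=u((-1,2);1),\\
x_3=u((-1,1);-\frac12),& y_3=u((-3,1);-\frac12).
\end{array}$$
The map $x\mapsto\a(x)^{-1}$ raises all indices by $1$ modulo $4$. The eight vectors, denoted by $v_x$, are pairwise independent. Put $S=\bigcup_{x\in X}(\sg x\setminus\{x\})$. Then $\a(S)=S^{-1}$, and the Haar graph is connected. We call the right cosets of the subgroups $\sg x$ \emph{lines}.
\medskip

\noindent{\bf Claim 1.} $\Cay(\PSL(2,p),S)$ is paired, and its reversals permute the lines.
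\medskip

For distinct $x,x'\in X$ we have
\begin{equation}\label{Eq-fact}
d\in\sg{x'}\sg x\iff dv_x\in\pm v_x+\F_pv_{x'}.
\end{equation}
If $d$ lies in none of the eight subgroups, this holds for at most two $x'$ for each $x$, and each factorization is unique. So two vertices on one side have at most $16$ common neighbors unless they are collinear. Collinear vertices have at least $p-2>16$ common neighbors.

For $x=u(v;s)$ and $x'=u(v';s')$, put $G(x,x')=ss'[v,v']^2$. The trace of $x^ax'^b$ is $2-abG(x,x')$. Hence, for $x\ne x'$ and $ab\ne0$,
\begin{equation}\label{Eq-col}
x^a\text{ and }x'^{-b}\text{ collinear}\ \Longrightarrow\ abG(x,x')=4.
\end{equation}
It follows that a set of pairwise collinear points which is not contained in a line has at most $9$ elements. So automorphisms of the Haar graph map lines to lines. For a line $L$, the vertex $h_1$ has $p-1$ neighbors in $L_0$ if $h\in L$, and at most $7$ otherwise. Since a point is determined by the lines through it, the claim follows.
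\medskip

\noindent{\bf Claim 2.} There is no flip.
\medskip

A flip $\f$ reverses the directed cycle of non-arcs on each line. So $\f(x^a)=\pi(x)^{-a}$ for a permutation $\pi$ of $X$ with $\pi^2=1$. By Eq.~\eqref{Eq-fact}, $\sg x\sg{x'}$ contains a non-identity element of each of the other six subgroups. Collinear pairs as in Eq.~\eqref{Eq-col} therefore exist, and so $\pi$ preserves $G$.

The function $G$ is invariant under a simultaneous shift of the indices, and
\begin{align*}
2G(x_0,x_j)&=-1,\ 2,\ -1&&(j=1,2,3),\\
2G(y_0,y_j)&=-25,\ 50,\ -25&&(j=1,2,3),\\
2G(x_0,y_j)&=2,\ -9,\ 8,\ -1&&(j=0,1,2,3).
\end{align*}
The first two rows are different multisets modulo $p$, so $\pi$ preserves the set of the $x_j$. The entries of the last row are distinct, so $\pi$ is a shift, necessarily by $0$ or $2$. Thus $\f$ or $\a^2\f$ inverts all eight subgroups, and it preserves collinearity.

Choose $a,b$ with $1\ne x_0^ax_2^b\in\sg{y_2}$. Then $x_0^{-a}x_2^{-b}$ lies in one of the eight subgroups. But it is the conjugate of $x_0^ax_2^b$ by $\mathrm{diag}(1,-1)$, so its fixed direction is $(1,2)$. This is not among the eight directions.
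\end{proof}

\begin{lem}\label{L-small}
The groups $A_5$ and $\PSL(2,7)$ are twisted.
\end{lem}

\begin{proof}
In this proof permutations are multiplied from left to right. We regard $\PSL(2,7)$ as the group of the Fano plane with lines $125$, $236$, $345$, $146$, $137$, $247$, $567$. Let $\a$ be conjugation by $(1234)$ for $A_5$, and by $(1234)(56)$ for $\PSL(2,7)$. Let $T$ consist of the following elements.
$$\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{A_5}&\multicolumn{2}{c}{\PSL(2,7)}\\
j&a_j&b_j&a_j&b_j\\ \hline
0&(123)&(125)&(1273654)&(276)(345)\\
1&(243)&(253)&(1654732)&(146)(357)\\
2&(134)&(345)&(1652347)&(125)(476)\\
3&(142)&(145)&(1436527)&(157)(263)
\end{array}$$
Again $x\mapsto\a(x)^{-1}$ raises the indices by $1$. In both groups, direct multiplication gives $b_1a_0=b_0$, $a_3b_0=b_3$ and
\begin{equation}\label{Eq-small}
Tb_0\cap T=\{b_3\},\quad Tb_0\cap T^{-1}=\{b_0^{-1}\},\quad b_1^{-1}b_3^{-1}\notin T,\quad b_3^{-1}b_0\notin T.
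\end{equation}

For $A_5$ take $S=T\cup\{1\}$. The only products of two elements of $T$ that lie in $S$ are $b_1a_0$, $b_3a_2$, $a_3b_0$ and $a_1b_2$. So $\{1_0,1_1\}$ lies on exactly four $4$-cycles. The $a_j$ form a coset of a Klein four-group, so their edges lie on at least nine. The edges belonging to $b_0$, and hence those belonging to any $b_j$, lie on at least five, because
$$b_0a_0^{-1}=b_1,\quad b_0b_3^{-1}=a_3^{-1},\quad b_0b_1^{-1}=b_3b_2^{-1},\quad b_0a_3^{-1}=a_3b_0^{-1},\quad b_0a_2^{-1}=a_0b_2^{-1}.$$
Since $T$ generates $A_5$, the digraph is paired. The arcs inside $T$ are $a_0\to b_0\to b_3$ and $a_2\to b_2\to b_1$, which singles out the set $\{b_0,b_2\}$.

For $\PSL(2,7)$, let $Z$ be the stabilizer of the point $7$, of order $24$, and take $S=(Z\setminus\{1\})\cup T$. The right cosets of $Z$ divide $T$ into $\{b_0,b_2\}$, $\{a_0,a_1,b_1\}$ and $\{a_2,a_3,b_3\}$. As $\a(Z)=Z$ and $\a(T)=T^{-1}$, the left cosets give parts of the same sizes. So the digraph is paired by Lemma~\ref{L-block}, and again $\{b_0,b_2\}$ is singled out.

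In both cases a flip $\f$ is a reversal of the Cayley digraph defined by $T$. It interchanges $T$ and $T^{-1}$, and maps $\{b_0,b_2\}$ to $\a(\{b_0,b_2\})=\{b_1^{-1},b_3^{-1}\}$. If $\f$ interchanges $b_0$ and $b_1^{-1}$, it turns the path $b_0\to b_0^{-1}\to b_1^{-1}$ into a path with the same ends and middle vertex in $T$. If it interchanges $b_0$ and $b_3^{-1}$, it turns $b_0\to b_3\to b_3^{-1}$ into a path with the same ends and middle vertex in $T^{-1}$. Both possibilities contradict Eq.~\eqref{Eq-small}.
\end{proof}

For the last two families we use Lemma~\ref{L-quot} in place of flips. The first proof follows the Sylow argument of \cite[Lemma~4.1]{FKY}.

\begin{lem}\label{L-He}
No group in $\VC$ has a section $\He_p$.
\end{lem}

\begin{proof}
Write $H=\He_p$ as $\F_p^2\times\F_p$ with $(v,z)(v',z')=(v+v',z+z'+[v,v'])$. Let $e_1,e_2$ be the standard basis. Put $f(v)=1$ for $v=\pm e_1,\pm(e_1+e_2)$, and $f(v)=-1$ for $v=\pm e_2,\pm(e_1-e_2)$. Let $S$ consist of all elements $(0,z)$, the elements $(v,f(v))$ with $v=\pm e_1,\pm e_2$, and the elements $(v,z)$ with $v=\pm e_1\pm e_2$ and $z\ne f(v)$. The automorphism $\a:((x,y),z)\mapsto((-y,x),z)$ maps $S$ to $S^{-1}$. So $\G=\H(H,S)$ is connected and vertex-transitive. Let $\delta$ be its automorphism of order $4$ induced by the reversal $\a$.

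An automorphism of $H$ followed by a left or right translation has the form
$$(v,z)\mapsto(\gamma v+w,\ \det(\gamma)z+\ell(v)+c)$$
with $\gamma$ and $\ell$ linear. Suppose that this map preserves $S$. The non-empty fibers of $S$ have sizes $p$, $1$ and $p-1$, so $w=0$ and $\gamma$ permutes $\{\pm e_1,\pm e_2\}$. Also $f(\gamma v)=\det(\gamma)f(v)+\ell(v)+c$ for all eight vectors $v$. Since $f$ is even and $f(e_1)+f(e_2)=0$, we get $\ell=0$ and $c=0$. If $\gamma$ interchanged the two axes, then $\det\gamma=-1$, and $\gamma$ would fix both diagonals, contrary to $f(\gamma v)=-f(v)$. So $\gamma$ fixes the axes and has determinant $1$. The map is therefore $1$ or $\a^2$.

Hence $\G$ has no twins, and by Proposition~\ref{ZF} the normalizer of $R(H)$ in $\Aut(\G)$ is $N=R(H)\rtimes\sg\delta$. In particular, $R(H)$ is a Sylow $p$-subgroup of $\Aut(\G)$.

If $H$ is a section of a group in $\VC$, then it is a quotient of a $p$-group in $\VC$. By Lemma~\ref{L-quot}, $\Aut(\G)$ has a transitive subgroup of order $2p^3$. Its Sylow $p$-subgroup is normal, so it is conjugate into $N$. But every involution of $N$ is conjugate to $\delta^2$ and fixes both sides, a contradiction.
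\end{proof}

The second proof uses the directed form of the graphs of Praeger and Xu~\cite{PX}. The connection between their regular subgroups and cyclic codes appears in~\cite{BGS,JPW}.

\begin{lem}\label{L-PX}
Let $p$ and $q$ be distinct primes such that the order $n$ of $p$ modulo $q$ is odd and greater than $1$. Then no group in $\VC$ has a non-abelian section $\Z_p^d\rtimes\Z_q$.
\end{lem}

\begin{proof}
Since $-1$ is not a power of $p$ modulo $q$, no non-trivial irreducible $\F_p\Z_q$-module is self-dual. All these modules have dimension $n$.

Suppose that such a section exists. By the Frattini argument, some $q$-element $x$ normalizes a $p$-subgroup $P$ and induces on it an automorphism of order $q$. Take $P$ minimal. By \cite[Theorem~5.3.7]{G}, $P/P'$ is a non-trivial irreducible module, and $P'$ is central, elementary abelian and centralized by $x$. If $P'\ne1$, commutation would make $P/P'$ self-dual. So $X=P\sg x\in\VC$ has the quotient $K=\F_{p^n}\rtimes\sg\la$, where $\la$ has order $q$.

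Define a digraph $\D$ whose vertices on level $k\in\Z_q$ are the functions from $\{k+1,\dots,k+n\}\subset\Z_q$ to $\F_p$. There is a loop at every vertex, and an arc from a function on level $k$ to one on level $k+1$ whenever they agree on their common domain. The group $S_p\wr D_{2q}$ acts on the vertices, rotations giving automorphisms and reflections giving reversals. Let $v\in\F_{p^n}$ add $\mathrm{Tr}(v\la^j)$ to the entry in position $j$. Together with the rotations this gives a regular action of $K$. So $\G=\B(\D)$ is a connected vertex-transitive Haar graph of $K$. The edges that come from loops are precisely those lying on no $4$-cycle, so $\D$ is paired.

Ignore the loops now. Automorphisms of $\D$ permute the levels cyclically. Two vertices of a level agree in their last $j$ entries exactly when they reach a common vertex in $n-j$ steps, and dually for their first $j$ entries. Agreement in entry $j$ is the equivalence relation generated by agreement in entries $1,\dots,j$ and agreement in entries $j,\dots,n$. So an automorphism that fixes the levels acts entry by entry. The arcs force it to use the same permutation of $\F_p$ in a given position on all levels. Hence $\Aut(\G)=S_p\wr D_{2q}$.

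By Lemma~\ref{L-quot}, there is a transitive subgroup $G$ of order dividing $2|X|$. It maps onto $D_{2q}$, which is regular on the $2q$ halves of levels. The kernel $B\le S_p^q$ is transitive on each half and has order $p^nq^j$ for some $j$. Its projections to $S_p$ are transitive and solvable, so they lie in affine groups of order $p(p-1)$. Since $q\nmid p-1$, they have order $p$. Thus $B\cong\Z_p^n$.

An element $\rho\in G$ of order $q$ permutes the $q$ projections cyclically, so $|C_B(\rho)|\le p$. Therefore $B$ is a non-trivial irreducible $\sg\rho$-module. It is self-dual because the action extends to $G/B\cong D_{2q}$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{1}}

We first collect the restrictions on coprime action and on $2$-subgroups.

\begin{lem}\label{L-odd}
Let $p$ and $q$ be distinct odd primes. If a group in $\VC$ has a non-abelian section $\Z_p^d\rtimes\Z_q$, then $d=1$ and $p\equiv3\pmod4$.
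\end{lem}

\begin{proof}
Let $n$ be the order of $p$ modulo $q$. If $n$ is even, a non-trivial irreducible submodule gives a twisted section by Lemma~\ref{L-three}(ii). So $n=1$ by Lemmas~\ref{L-section} and~\ref{L-PX}, and the action is diagonalizable. Lemma~\ref{L-three}(i) gives $p\equiv3\pmod4$. If $d\ge2$, there is a non-trivial submodule of dimension $2$. This is excluded by Lemma~\ref{L-three}(ii) if the action on it is scalar, and by Lemma~\ref{L-net} otherwise.
\end{proof}

\begin{lem}\label{L-two}
Let $P\in\VC$ be a $2$-group and $V$ an abelian normal subgroup, written additively. Then every $b\in P$ acts on $32V$ as multiplication by an integer.
\end{lem}

\begin{proof}
Let $v\in V$, and let $U$ be generated by the $\sg b$-conjugates of $v$. The reductions modulo $2$ of the homomorphisms $U\to\Z_{64}$ form a vector space whose dimension is the rank of $32U$. A $b$-invariant homomorphism $U\to\F_2$ is determined by its value at $v$. So if $32U$ is not cyclic, there is a homomorphism $F:U\to\Z_{64}$ whose reduction $f$ is not $b$-invariant. Then $f$ and its conjugate by $b$ are independent over $\F_2$, and $\sg{U,b}/64U$ is twisted by Corollary~\ref{C-link}(ii), a contradiction.

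Thus $32U$ is cyclic. Since $v$ has maximal order in $U$, we have $32U=\sg{32v}$. So $b$ fixes every cyclic subgroup of the finite abelian group $32V$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{1}]
Let $H\in\VC$ be non-abelian. By Lemma~\ref{L-section}, it has no twisted section.
\medskip

(i) If $H$ is not solvable, it has a minimal simple group as a section. By Thompson's theorem~\cite{T}, this group is $\PSL(3,3)$, or $\PSL(2,p)$ for a prime $p\ge5$ with $p\neq 11$, or one of $\PSL(2,2^r)$, $\mathrm{Sz}(2^r)$ and $\PSL(2,3^r)$ for an odd prime $r$.

The group $\PSL(3,3)$ contains $\He_3$, contrary to Lemma~\ref{L-He}. The group $\PSL(2,p)$ is twisted for $p=5,7$ and $p\ge19$, by Lemmas~\ref{L-small} and~\ref{L-psl}. For $p=13,17$, its subgroup $\Z_p\rtimes\Z_{(p-1)/2}$ is twisted by Lemma~\ref{L-three}(i). In the remaining cases let $p\in\{2,3\}$ be the characteristic, and let $q$ be a prime divisor of $(p^r-1)/(p-1)$. Then $p$ has order $r$ modulo $q$, and a Borel subgroup contains a non-abelian group $\Z_p^r\rtimes\Z_q$. This contradicts Lemma~\ref{L-PX}.
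\medskip

(ii) We claim that if $E$ is an elementary abelian $p$-subgroup of rank at least $17$, then $N_H(E)=C_H(E)$ and this group is abelian. Put $R=\F_p[\tau]/(\tau^4-1)$.

Suppose that $C_H(E)$ contains an inner abelian group $M_0$. By Proposition~\ref{inner}, $M_0\cap E$ has rank at most $3$. So $H$ contains $R\times R\times Z\times M_0$ with $Z=\Z_p^6$, contrary to Lemma~\ref{L-core} with $M=Z\times M_0$. Suppose next that $b\in N_H(E)\setminus C_H(E)$. By Corollary~\ref{C-link}(i), $b$ acts as a scalar, and we may take it to be a $p'$-element. Write $E=R\times R\times Z\times\Z_p$. Since $-\tau\notin\F_p$, Lemma~\ref{L-core} applies with $M=(Z\times\Z_p)\rtimes\sg b$, again a contradiction. This proves the claim.

Now let $E$ have rank $18$, and let $P$ be the Sylow $p$-subgroup of the abelian group $C_H(E)$. The claim, applied to $\Omega_1(P)$, gives $N_H(P)\le C_H(E)$. So $P$ is a Sylow subgroup of $H$ and is central in its normalizer. By Burnside's theorem, $H$ has a normal $p$-complement $K$. By coprime action, $K$ is generated by the groups $C_K(E_1)$ with $|E:E_1|=p$. Each $C_H(E_1)$ is abelian and contains $E$. Hence $K$ centralizes $E$, and $H=KP=C_H(E)$ is abelian, a contradiction.
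\medskip

(iii) Let $|H|$ be odd. For a prime $p$, put $G=H/O_{p'}(H)$ and $P=O_p(G)$. Then $G/P$ acts faithfully on $P/\Phi(P)$. Let $\pi$ be the set of primes for which $G\ne P$. For $p\in\pi$, Lemma~\ref{L-odd} shows that $P$ is cyclic and $p\equiv3\pmod4$. So $G/P$ is cyclic of order dividing $p-1$, and $G'=P$ is a Sylow subgroup of $G$.

Thus $G'$ is a $p$-group for every $p$, and $H'$ is nilpotent. For $p\in\pi$, the group $H'$ contains a Sylow $p$-subgroup of $H$, which is therefore normal and cyclic. Let $C$ be the product of these subgroups, and let $K$ be a complement. Since $H$ has a normal $p$-complement for every $p\notin\pi$, the group $K$ is nilpotent. By Lemma~\ref{L-He} and Proposition~\ref{Iw}, any two subgroups of $K$ permute, and $K'$ is abelian. So $H$ is supersolvable, and $H'=C\times K'$ is abelian.

If a Sylow $p$-subgroup is non-abelian, then by Proposition~\ref{inner} it has a non-abelian section $\Z_{p^m}\rtimes\Z_p$. Lemma~\ref{L-three}(i) gives $p\equiv3\pmod4$. This proves the assertion on $|H'|$.

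Suppose that a Sylow $p$-subgroup $P$ contains $E\cong\Z_p^4$. We may assume that $P\le K$. We find a metacyclic inner abelian subgroup $M$ as follows.
\begin{itemize}
\item If $K$ is non-abelian and $E\le Z(K)$, take any inner abelian $M\le K$. It is metacyclic, so $M\cap E$ has rank at most $2$.
\item Suppose that some $a\in P$ does not centralize $E$. Every $e\in E$ normalizes $\sg a$, because $\sg a$ has index at most $p$ in the group $\sg a\sg e$. So $C_E(a)$ has rank $3$. Take $M=\sg{a,e}$ with $e\in E\setminus C_E(a)$. Then $Z(M)$ is cyclic.
\item If $K$ is abelian, choose $x\in K$ of prime power order that induces an automorphism of prime order on a subgroup $C_0\le C$ of prime order. Take $M=C_0\sg x$. Then $C_E(M)$ has rank at least $3$, and $Z(M)$ is cyclic.
\end{itemize}
In each case $H$ contains $M\times\Z_p^2$. This group maps onto a group in Lemma~\ref{L-three}(iii), a contradiction.
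\medskip

(iv) Below, ``bounded'' means bounded by an absolute constant. Let $P$ be a Sylow $2$-subgroup of $H$, and let $V$ be a maximal abelian normal subgroup of $P$. Then $C_P(V)=V$, and $V$ has rank at most $17$. At most $|\mathrm{Hom}(V/32V,V)|\le32^{289}$ automorphisms of $V$ are trivial on $32V$. By Lemma~\ref{L-two}, the elements of $P$ that act on $V$ as multiplications form a subgroup $P_1$ of bounded index. The group $P_1/V$ is abelian of rank at most $2$, so $P_1$ is metabelian.

Together with (ii) and Proposition~\ref{Iw}, this shows that all subgroups of prime power order have a bounded number of generators. So the chief factors of $H$ have bounded rank. A solvable group whose Sylow subgroups are $d$-generated is $(d+1)$-generated~\cite{K}, so $H$ has a bounded number of generators. By Mal'cev's theorem (see \cite[Section~15.1]{Rob}), a finite solvable irreducible linear group has an abelian subgroup whose index is bounded in terms of the degree. Apply this to the action of $H$ on each chief factor. Since $H$ has only boundedly many subgroups of bounded index, the preimages of these abelian groups intersect in a subgroup $L$ of bounded index. The group $L'$ centralizes all chief factors of $H$, so it is nilpotent.

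For each prime $p$ we now have $L/O_{p'}(L)=Q\rtimes X$, where $Q$ is a $p$-group and $X$ is an abelian $p'$-group acting faithfully on $Q/\Phi(Q)$. The group $L$ embeds in the direct product of these quotients. For $p=2$, the order of $X$ is bounded, so the quotient has a metabelian subgroup of bounded index. The squares generate a subgroup of bounded index in $L$. It is therefore enough to show that $Q\rtimes X^2$ is metabelian for odd $p$.

We may assume that $Q$ is non-abelian. By (iii) and Proposition~\ref{Iw}, $p\equiv3\pmod4$ and $|Q/\Phi(Q)|\le p^3$. By Lemma~\ref{L-odd}, $X$ is a $2$-group. Its irreducible constituents on $Q/\Phi(Q)$ have degree $1$ or $2$, and $X^2$ is trivial on those of degree $1$. If $X^2=1$, we are done. Otherwise there is exactly one constituent of degree $2$, on which $X^2$ acts faithfully as a subgroup of $\F_{p^2}^*$. The involution $\iota$ of $X^2$ acts on it as $-1$. By coprime action, $[Q,X^2]=[Q,\iota]$. So the derived subgroup of $Q\rtimes X^2$ is $Q'[Q,\iota]$.

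Let $x,y\in Q$ be inverted by $\iota$. Then $\sg{x,y}=\sg x\sg y$. If $\iota$ fixes $x^ay^b$, then $x^{2a}=y^{-2b}$, and so $x^ay^b=1$. Thus $\iota$ is fixed-point-free on $\sg{x,y}$, and $x$ and $y$ commute. Since $[Q,\iota]$ is generated by inverted elements, it is abelian. Finally, $Q$ acts on the abelian group $Q'$ by power maps, which commute with $\iota$. So $[Q,\iota]$ centralizes $Q'$, and $Q'[Q,\iota]$ is abelian.
\end{proof}

\section{Proofs of Theorems~\ref{2} and~\ref{3}}

\begin{proof}[Proof of Theorem~\ref{2}]
Let $x$ be large and put $y=(\log x)^2$. The number of $n\le x$ that are divisible by $r^2$ or by $r(kr+1)$, for some prime $r>y$ and some $k\ge1$, is at most
$$\sum_{r>y}\frac x{r^2}\Big(1+\sum_{k\le x}\frac1k\Big)=O\Big(\frac x{\log x}\Big).$$
The sum of the reciprocals of the primes $r\equiv1\pmod4$ in $(y,\sqrt x\,]$ tends to infinity. By the Tur\'an--Kubilius inequality, all but $o(x)$ integers $n\le x$ have four distinct such prime divisors $r_1,\dots,r_4$. Sylow's theorem now shows that, for all but $o(x)$ values of $n$, every group $H$ of order $n$ has a normal Hall subgroup $N=\Z_{r_1}\times\dots\times\Z_{r_4}$ with $r_j\equiv1\pmod4$ and $r_j>50$.

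Let $H$ be non-abelian, and let $K$ be a complement of $N$. If $K$ centralizes $N$, then $K$ is non-abelian, and we put $K_0=K$. Otherwise let $K_0$ be generated by an element of $K$ that induces an automorphism of prime order on $N$, and number the primes so that it acts non-trivially on $\Z_{r_3}$. Put $M=(\Z_{r_3}\times\Z_{r_4})K_0$, $Z=\Z_{r_4}$ and $R_l=\F_{r_l}$ for $l=1,2$. Then $M/Z$ is non-abelian, and the image of $M$ in $R_l^*$ has no element of order $4$. By Lemmas~\ref{L-core} and~\ref{L-section}, $H\notin\VC$. Abelian groups are in $\VC$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{3}]
The conditions are necessary by Lemmas~\ref{L-He} and~\ref{L-three}(i). Conversely, let $H$ have exponent $p^2$ with $p\equiv3\pmod4$, and let $\G=\H(H,S)$ be vertex-transitive. Put $Z=Z(H)$. We may assume that $\G$ is connected, since otherwise its components are isolated vertices or Haar graphs of abelian groups.

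We first make an observation. Suppose that $\G$ has an automorphism
\begin{equation}\label{Eq-tau}
\tau:\ h_0\mapsto(xh)_0,\ h_1\mapsto(yh)_1,\qquad\text{where } x,y\notin Z \text{ and } \tau^p\in R(Z).
\end{equation}
Choose $u\notin\sg{x,Z}\cup\sg{y,Z}$. Then $\sg{R(Z),\tau,R(u)}$ is abelian and regular on both sides, so $\G$ is a Cayley graph.
\medskip

\noindent{\bf Case 1.} $\G$ has twins.
\medskip

There are twins on both sides, so $Sx=S=yS$ for some elements $x,y$ of order $p$. If neither is central, we obtain an automorphism as in Eq.~\eqref{Eq-tau}. Otherwise $S$ is a union of cosets of $Z$, and $\G$ is a Haar graph of the abelian group $(H/Z)\times\Z_p$.
\medskip

\noindent{\bf Case 2.} $\G$ has no twins.
\medskip

Identify $H$ with $R(H)$, and let $P\ge H$ be a Sylow $p$-subgroup of $\Aut(\G)$. It acts faithfully on each side. By the Frattini argument, some $2$-element $\delta$ normalizes $P$ and interchanges the sides. Any element of $C_P(H)\setminus Z$ satisfies Eq.~\eqref{Eq-tau}. So we may assume that $C_P(H)=Z=Z(P)$.

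Suppose that $P\ne H$. We claim that $P/Z$ is faithful on the $p^2$ orbits of $Z$ in $H_0$. Otherwise the kernel contains an element $g\notin Z$ with $[g,P]\le Z$. Every automorphism of $H$ that is trivial on $H/Z$ is inner, so $g\in HC_P(H)=H$. This is impossible, as $H/Z$ is regular on these orbits.

Thus $P/Z$ embeds in $\Z_p\wr\Z_p$. It properly contains the regular subgroup $H/Z\cong\Z_p^2$, which is self-centralizing. So its center is the diagonal subgroup of the base group, and the second center $Z_2$ of $P$ has order $p^2$. The base group is a uniserial module, so $P/Z$ is generated by two elements. The same holds for $P$, because $Z\le\Phi(P)$. Moreover, $C_P(Z_2)$ is a characteristic subgroup of index $p$.

If $P=H$, then $P$ is also generated by two elements and has a characteristic subgroup of index $p$, namely $\Omega_1(H)$. In both cases, then, $\delta$ acts reducibly on $P/\Phi(P)\cong\Z_p^2$. Since $p\equiv3\pmod4$, its eigenvalues are $\pm1$. So $\delta^2$ centralizes $P$ and is semiregular on each side. The sides have odd size, and hence $\delta^2=1$.

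If $P=H$, then $H\sg\delta$ is regular. Otherwise, as $P$ is generated by the elements that $\delta$ centralizes or inverts, we can choose such an element $g$ whose image lies outside the base group. The $p$th power of this image is diagonal, so $g^p\in Z_2$. The group $K=Z_2\sg g$ has order $p^3$, is transitive on $H_0$, and is normalized by $\delta$. Hence $K\sg\delta$ is regular, and $\G$ is a Cayley graph.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGS} M.~Barbieri, V.~Grazian, P.~Spiga, On the Cayleyness of Praeger--Xu graphs, arXiv:2202.05136.
\bibitem{BCHP} A.~E.~Brouwer, P.~J.~Cameron, W.~H.~Haemers, D.~A.~Preece, Self-dual, not self-polar, \emph{Discrete Math.} 306 (2006), 3051--3053.
\bibitem{CEP} M.~Conder, I.~Est\'elyi, T.~Pisanski, Vertex-transitive Haar graphs that are not Cayley graphs, arXiv:1603.05851.
\bibitem{CZFZ} M.~Conder, J.-X.~Zhou, Y.-Q.~Feng, M.-M.~Zhang, Edge-transitive bi-Cayley graphs, arXiv:1606.04625.
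\bibitem{EP} I.~Est\'elyi, T.~Pisanski, Which Haar graphs are Cayley graphs?, \emph{Electron. J. Combin.} 23(3) (2016), P3.10.
\bibitem{FKWY} Y.-Q.~Feng, I.~Kov\'acs, J.~Wang, D.-W.~Yang, Existence of non-Cayley Haar graphs, arXiv:1908.04551.
\bibitem{FKY} Y.-Q.~Feng, I.~Kov\'acs, D.-W.~Yang, On groups all of whose Haar graphs are Cayley graphs, arXiv:1707.03090.
\bibitem{GSX} Y.~Gan, P.~Spiga, B.~Xia, Asymptotic enumeration of Haar graphical representations, arXiv:2405.09192.
\bibitem{G} D.~Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, New York, 1980.
\bibitem{JPW} R.~Jajcay, P.~Poto\v cnik, S.~Wilson, On the Cayleyness of Praeger--Xu graphs, \emph{J. Combin. Theory Ser. B} 152 (2022), 55--79.
\bibitem{K} L.~G.~Kov\'acs, On finite soluble groups, \emph{Math. Z.} 103 (1968), 37--39.
\bibitem{L} T.~J.~Laffey, The minimum number of generators of a finite $p$-group, \emph{Bull. London Math. Soc.} 5 (1973), 288--290.
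\bibitem{MM} G.~A.~Miller, H.~C.~Moreno, Non-abelian groups in which every subgroup is abelian, \emph{Trans. Amer. Math. Soc.} 4 (1903), 398--404.
\bibitem{MS} J.~Morris, P.~Spiga, Haar graphical representations of finite groups and an application to poset representations, arXiv:2404.12658.
\bibitem{PX} C.~E.~Praeger, M.-Y.~Xu, A characterization of a class of symmetric graphs of twice prime valency, \emph{European J. Combin.} 10 (1989), 91--102.
\bibitem{R} L.~R\'edei, Das ``schiefe Produkt'' in der Gruppentheorie, \emph{Comment. Math. Helv.} 20 (1947), 225--264.
\bibitem{Rob} D.~J.~S.~Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.
\bibitem{S} R.~Schmidt, \emph{Subgroup Lattices of Groups}, de Gruyter, Berlin, 1994.
\bibitem{T} J.~G.~Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, \emph{Bull. Amer. Math. Soc.} 74 (1968), 383--437.
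\bibitem{ZF} J.-X.~Zhou, Y.-Q.~Feng, The automorphisms of bi-Cayley graphs, \emph{J. Combin. Theory Ser. B} 116 (2016), 504--532.
\end{thebibliography}

\end{document}
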